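# The Ricard–Xu inequalities from the Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ricard and Xu proved a two-sided Khintchine inequality, with constants $1$ and $2d+1$, for homogeneous polynomials of degree $d$ in a reduced free product. They also proved that truncation to degree at most $d$ has completely bounded norm at most $2d+1$. We derive the upper bound, the lower bound and the truncation bound together from one identity, obtained by applying the Leibniz rule to a one-letter commutator. Words are never expanded in creation and annihilation operators. The argument also covers von Neumann free products and amalgamated free products.

## 1. Introduction

### 1.1 The theorem

Let $(A_i,\varphi_i)_{i\in I}$ be unital C\*-algebras with states whose GNS representations are faithful. The index set $I$ is arbitrary. Put $\mathring A_i=\ker\varphi_i$, and write the GNS spaces as $H_i=\mathbb C\Omega\oplus\mathring H_i$. A sequence of indices is *alternating* if consecutive terms differ. The free product Hilbert space is

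$$
\mathcal F=\bigoplus_{k\ge0}\mathcal F_k,\qquad 
\mathcal F_0=\mathbb C\Omega,\qquad 
\mathcal F_k=\bigoplus_{(i_1,\dots,i_k)\text{ alternating}}\mathring H_{i_1}\otimes\cdots\otimes\mathring H_{i_k}.
$$

We write $\eta\cdot\zeta$ for concatenation of tensors, with $\Omega$ as the empty tensor. In particular $H_i\subset\mathcal F$. The algebra $A_i$ acts on $\mathcal F$ by

$$
a(g\cdot\eta)=(ag)\cdot\eta\qquad(g\in H_i,\ \ \eta\text{ not beginning in }\mathring H_i).
\tag{1}
$$

These actions generate the reduced free product [VDN].

A *letter* is an element of some $\mathring A_i$. A *word* of length $d$ is a product $a_1\cdots a_d$ of letters with alternating indices; the empty word is $1$. The algebraic free product is $\Sigma=\bigoplus_d\Sigma_d$, where $\Sigma_d$ is spanned by the words of length $d$. We use the same symbol for an element of $\Sigma$ and the operator it defines on $\mathcal F$. Let $Q_d$ be the natural projection of $\Sigma$ onto $\Sigma_0\oplus\dots\oplus\Sigma_d$.

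By (1), a letter changes the length of a tensor by at most one. Also, a word $u=a_1\cdots a_k$ satisfies

$$
u\Omega=(a_1\Omega)\cdot\ldots\cdot(a_k\Omega)\in\mathcal F_k,
\qquad 
uh=(u\Omega)\cdot h\ \text{ if } h\in H_j\text{ and $u$ does not end in }\mathring A_j.
\tag{2}
$$

Let $e$ be the projection of $\mathcal F$ onto $\mathbb C\Omega$. For a word $w$ define

$$
R(w)=\sum_{w=uv}uev\ \in B(\mathcal F),\qquad 
R_j(w)=\sum_{\substack{w=uav\\ a\in\mathring A_j}}uev\otimes a\ \in B(\mathcal F\otimes H_j).
$$

The first sum runs over all cuts of $w$ into two possibly empty words. The second runs over the positions in $w$ of letters with index $j$. Extend these maps linearly to $\Sigma$, and put

$$
\iota(x)=R(x)\oplus\bigoplus_{j\in I}R_j(x).
$$

All linear maps are applied entrywise to matrices. For $x\in M_n(\Sigma_d)$, the number $\|\iota(x)\|$ is the Khintchine norm of Ricard and Xu, in the concrete form used by Pisier [P]. Section 3.1 checks that it equals the norm written with Haagerup tensor products in [RX].

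**Theorem** (Ricard–Xu [RX, Theorems 2.5 and 3.1]). *Let $n\ge1$ and $d\ge0$.*

**(a)** *For every $x\in M_n(\Sigma_d)$,*
$$\|\iota(x)\|\le\|x\|\le(2d+1)\,\|\iota(x)\|.$$

**(b)** *For every $x\in M_n(\Sigma)$,*
$$\|Q_dx\|\le(2d+1)\,\|x\|.$$

In particular, for $d\ge1$ the projection $Q_d-Q_{d-1}$ onto degree $d$ extends to the reduced free product with completely bounded norm at most $4d$.

### 1.2 Previous proofs

The free group predecessors of (a) are due to Haagerup [H], Haagerup–Pisier [HP] and Buchholz [Bu]. The case $d=1$ is due to Voiculescu [V] and Junge [J].

Ricard and Xu split each letter into creation, diagonal and annihilation parts, and determine which terms survive in a product. They then give three separate arguments.

* The upper bound in (a) uses norm estimates for the three kinds of parts and the universal property of the Haagerup tensor product.
* The lower bound identifies two families of compressions, by following case by case the action of a word on tensors of various lengths.
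* Part (b) uses a circle action, a stabilization lemma, a division into cases by parity, and an additional compression in the odd case.

Part (b) also follows from the radial multiplier theorem of Haagerup and Möller [HM], which Deprez [D] extended to amalgamated products of finite von Neumann algebras. Graph product versions of the upper bound and of the projection bound appear in [CKL] and [Bo]. These proofs also start from expansions in creation and annihilation operators. Junge, Parcet and Xu [JPX] prove an $L_p$ version of (a) with larger constants.

### 1.3 What is new

The contribution is the proof. We show that

$$
\pi(x)=\iota(x)+\Phi(\pi(x))\qquad(x\in\Sigma),
$$

where $\pi(x)$ is a direct sum of copies of $x$, and $\Phi$ is a complete contraction that moves a block matrix one step along its diagonals. The identity does not involve $d$, and its proof computes the action of only one letter on a general tensor. All three estimates are then read off from a single recurrence. The expansion of words, the separate proof of the lower bound, and the parity analysis are no longer needed. To my knowledge this derivation is new.

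Several ingredients have precedents.

* Bounding a band matrix by the number of its diagonals times its largest block goes back to [H]. Stabilization along diagonals appears in [RX, Lemma 3.2].
* The map $\Phi$ combines the two auxiliary maps $\epsilon$ and $\rho$ of [HM].
* The even–odd grading is that of the Bass–Serre tree, as used for multipliers in [W, D].
* The one-letter formula is a form of Voiculescu's commutation relation between left and right actions [VDN]. Similar commutators occur for Julg–Valette operators [Ve] and free semicircular systems [M].

Section 2 contains the whole proof and uses no outside result.

## 2. The proof

A word acts at the left end of a tensor. It therefore commutes with detaching the last factor, unless it reaches that factor. The error terms turn out to be exactly $R$ and $R_j$.

### 2.1 The identity

Let $q_j$ be the projection of $\mathcal F$ onto the tensors ending in $\mathring H_j$, and let $q_j^\perp=1-q_j$. Thus $e+\sum_jq_j=1$. Define an isometry

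$$
V_j:\mathcal F\to\mathcal F\otimes H_j,\qquad 
V_j(\eta\cdot h)=\eta\otimes h\qquad(\eta\in q_j^\perp\mathcal F,\ h\in H_j).
$$

Its range projection is $V_jV_j^*=q_j^\perp\otimes1$.

**Lemma.** *For all $x\in\Sigma$ and $j\in I$,*

$$
x=R(x)+\sum_{i\in I}q_ixq_i,\qquad\quad 
V_jxV_j^*=R_j(x)+q_j^\perp xq_j^\perp\otimes1.
\tag{3}
$$

*Proof.* Fix $j$ and write $V=V_j$, $q=q_j$. A letter $a\in\mathring A_i$ satisfies

$$
Va-(a\otimes1)V=
\begin{cases}
0,&i\ne j,\\
(e\otimes a-ae\otimes1)V,&i=j.
\end{cases}
\tag{4}
$$

To check this, take a vector $g\cdot\eta\cdot h$, where $g\in H_i$, $h\in H_j$, and the sequence ($i$, indices of $\eta$, $j$) is alternating. Both $Va$ and $(a\otimes1)V$ send it to $((ag)\cdot\eta)\otimes h$. The right side of (4) kills it, because $i=j$ forces $\eta$ to be nonempty. Such vectors span a dense subspace of $\mathcal F$ if $i\ne j$, and of $\mathcal F\ominus H_j$ if $i=j$. Finally, if $i=j$ and $h\in H_j$, both sides of (4) send $h$ to $\Omega\otimes ah-a\Omega\otimes h$.

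Now let $w$ be a word. Moving $V$ through $w$ one letter at a time (the Leibniz rule) gives

$$
Vw-(w\otimes1)V=\sum_{\substack{w=uav\\ a\in\mathring A_j}}(u\otimes1)(e\otimes a-ae\otimes1)\,Vv.
$$

In each term $v^*$ does not end in $\mathring A_j$. So (2) gives $Vv^*V^*(\Omega\otimes h)=v^*\Omega\otimes h$ for $h\in H_j$. Taking adjoints, $(e\otimes1)VvV^*=ev\otimes1$. Multiplying the last display on the right by $V^*$ therefore gives

$$
VwV^*-wq^\perp\otimes1
=\sum_{\substack{w=uav\\ a\in\mathring A_j}}\bigl(uev\otimes a-uaev\otimes1\bigr)
=R_j(w)-qR(w)\otimes1.
\tag{5}
$$

The last equality holds because, by (2), $q$ selects the terms of $R(w)$ whose left word ends in $\mathring A_j$.

We have $(q\otimes1)V=0$. Also $(q\otimes1)R_j(w)=0$, since no $u$ in (5) ends in $\mathring A_j$. Multiplying (5) on the left by $q^\perp\otimes1$ thus gives the second formula in (3). Multiplying by $q\otimes1$ gives

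$$
q_jw-q_jwq_j=q_jR(w).
$$

Sum this over $j$ and add $ew=eR(w)$ to get the first formula. ∎

### 2.2 Proof of the Theorem

Let $\mathcal K=\mathcal F\oplus\bigoplus_j(\mathcal F\otimes H_j)$. For $x\in B(\mathcal F)$, and for bounded operators on $\mathcal K$ of the form $Y=y\oplus\bigoplus_jy_j$, put

$$
\pi(x)=x\oplus\bigoplus_jV_jxV_j^*,\qquad 
\Phi(Y)=\Bigl(\sum_jq_jV_j^*y_jV_jq_j\Bigr)\oplus\bigoplus_j\bigl(q_j^\perp yq_j^\perp\otimes1\bigr).
$$

The map $\pi$ is completely isometric. The map $\Phi$ is completely contractive, since the $q_j$ are mutually orthogonal. The Lemma says that

$$
\pi(x)=\iota(x)+\Phi(\pi(x))\qquad(x\in\Sigma).
\tag{6}
$$

Grade $\mathcal K$ by

$$
\mathcal K_{2k}=\mathcal F_k,\qquad \mathcal K_{2k+1}=\bigoplus_j\mathcal F_k\otimes H_j.
$$

Let $p_s$ be the projection onto $\mathcal K_s$, with $p_s=0$ for $s<0$, and write $Y_{s,t}=p_sYp_t$. We need two observations.

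* $\Phi(Y)_{s,t}=\Phi(Y_{s-1,t-1})$. Indeed, $q_j$ preserves length, while $V_jq_j$ kills $\Omega$ and maps $\mathcal F_k$ into $\mathcal F_{k-1}\otimes H_j$.
* If $x$ is homogeneous of degree $m$, then $\iota(x)$ is supported on the antidiagonal $s+t=2m$. Indeed, $uev=|u\Omega\rangle\langle v^*\Omega|$ goes from $\mathcal F_{|v|}$ to $\mathcal F_{|u|}$, where $|u|$ is the length of $u$. In particular, $\|\iota(x)\|=\max_{s+t=2m}\|\iota(x)_{s,t}\|$.

So (6) reads $\pi(x)_{s,t}=\iota(x)_{s,t}+\Phi(\pi(x)_{s-1,t-1})$. For $x\in M_n(\Sigma_m)$, induction on $s+t$ gives

$$
\pi(x)_{s,t}=
\begin{cases}
0,&s+t<2m,\\
\iota(x)_{s,t},&s+t=2m,\\
\Phi\bigl(\pi(x)_{s-1,t-1}\bigr),&s+t>2m.
\end{cases}
\tag{7}
$$

Now take any $x\in M_n(\Sigma)$, and put

$$
Y=\pi(Q_dx),\qquad N_d(x)=\max_{s+t\le2d}\|\pi(x)_{s,t}\|.
$$

Apply the first line of (7) to the homogeneous parts of $x$ of degree greater than $d$, and the third line to the other parts. This gives

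$$
Y_{s,t}=\pi(x)_{s,t}\quad(s+t\le2d),\qquad 
Y_{s,t}=\Phi(Y_{s-1,t-1})\quad(s+t>2d).
\tag{8}
$$

Hence every block of $Y$ has norm at most $N_d(x)$.

The matrix of $Q_dx$ with respect to $\bigoplus_k\mathcal F_k$ is $(Y_{2k,2l})_{k,l}$. It vanishes for $|k-l|>d$, because a letter changes length by at most one. It is therefore a sum of $2d+1$ diagonals, and the norm of each diagonal is the supremum of the norms of its blocks. Since also $N_d(x)\le\|\pi(x)\|=\|x\|$, we obtain

$$
\frac{\|Q_dx\|}{2d+1}\ \le\ N_d(x)\ \le\ \|x\|.
\tag{9}
$$

This proves (b). If $x\in M_n(\Sigma_d)$, then $Q_dx=x$, and $N_d(x)=\|\iota(x)\|$ by the first two lines of (7). So (9) is exactly (a). ∎

## 3. Complements

### 3.1 The notation of Ricard and Xu

This subsection only translates the statement.

Let $P_i$ be the projection onto the tensors beginning in $\mathring H_i$. For $a\in\mathring A_i$ put $\theta(a)=P_iaP_i^\perp$ and $\rho(a)=\theta(a^*)^*$. Let $L$ and $K$ be the closed spans of the operators $\theta(a)$ and $\rho(a)$ respectively. In [RX], the operator space $E_d$ is the completion of $\Sigma_d$ for the maximum of the matrix norms induced by the $2d+1$ maps

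$$
\begin{aligned}
\theta^{\otimes k}\otimes\rho^{\otimes(d-k)}&:\ \Sigma_d\to L^k\otimes_hK^{d-k}&&(0\le k\le d),\\
\theta^{\otimes k}\otimes\mathrm{id}\otimes\rho^{\otimes(d-k-1)}&:\ \Sigma_d\to L^k\otimes_h\Bigl(\prod_jA_j\Bigr)\otimes_hK^{d-k-1}&&(0\le k<d).
\end{aligned}
$$

Here $L^k$ and $K^k$ are Haagerup tensor powers.

Put $H=\bigoplus_i\mathring H_i$. The operator $\theta(a)$ is a compression of $\eta\mapsto a\Omega\otimes\eta$, and it sends $\Omega$ to $a\Omega$. These two facts bound its matrix norms above and below by the column norms. So $L$ is the column space $H_c$, and $K$ is the row space $\overline H_r$.

For Hilbert spaces $G,G'$ and an operator space $C$, there are standard complete isometries [ER, §9.3]:

$$
G_c\otimes_hG'_c=(G\otimes G')_c,\qquad 
G_r\otimes_hG'_r=(G\otimes G')_r,\qquad 
G_c\otimes_hC\otimes_h\overline{G'}_r=\mathbb K(G',G)\otimes_{\min}C.
$$

Apply them with $C=\mathbb C$, and with $C=\prod_jA_j$ acting faithfully on $\bigoplus_jH_j$, listing the row factors in reverse order. The maps above become $uv\mapsto uev$ and $uav\mapsto uev\otimes a$, with $|u|=k$. These are the blocks $\iota(\cdot)_{2k,\,2d-2k}$ and $\iota(\cdot)_{2k+1,\,2d-2k-1}$.

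Hence $\|\iota(x)\|$ is the norm of $x$ in $M_n(E_d)$, and (a) is precisely [RX, Theorem 2.5].

### 3.2 Von Neumann algebras

Suppose the $A_i$ are von Neumann algebras and the states are normal. By (6), the map $\pi-\Phi\circ\pi$ is a normal extension of $\iota$ to all of $B(\mathcal F)$. Denote it again by $\iota$.

Besides (6), the proof of (a) used two properties of $x$: that $\iota(x)$ is supported on $s+t=2d$, and that $x$ changes length by at most $d$. Both pass to weak\* limits. So (a) holds on the weak\* closure of $M_n(\Sigma_d)$.

By the Krein–Šmulian theorem, a weak\* continuous linear map between dual spaces that is bounded below has weak\* closed range and is a weak\* homeomorphism onto it. Thus $\iota$ is a weak\* homeomorphism between the weak\* closures of $\Sigma_d$ and $\iota(\Sigma_d)$, with $\|\iota\|_{cb}\le1$ and $\|\iota^{-1}\|_{cb}\le2d+1$ there. This is [RX, Theorem 2.11].

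By (8), each block of $Q_dx$ is obtained from $x$ by a normal map defined on $B(\mathcal F)$. So if a bounded net $x_\alpha$ in $M_n(\Sigma)$ converges weak\*, the bounded net $Q_dx_\alpha$ converges weak\* as well, to a limit depending only on $\lim x_\alpha$. By Kaplansky's density theorem, $Q_d$ extends to the von Neumann free product with the same bound. The extension is normal because it is bounded and each of its blocks is normal.

### 3.3 Amalgamation

Let $\varphi_i:A_i\to B$ be conditional expectations onto a common unital C\*-subalgebra, with faithful GNS representations. Now $H_i=B\Omega\oplus\mathring H_i$ and $\mathcal F$ are Hilbert $B$-modules, tensor products are taken over $B$, and $e$ is the projection onto $B\Omega$.

Only the notation $uev\otimes a$ needs interpreting. Let $e\otimes a$ act as $a$ on the summand $\Omega\otimes_BH_j\cong H_j$ of $\mathcal F\otimes_BH_j$, and as zero on its complement. Set

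$$
uev\otimes a:=(u\otimes1)(e\otimes a)(v\otimes1).
$$

This expression and $uev$ are $B$-balanced in the letters, so $\iota$ is well defined.

Section 2 now applies as written. The map $T\mapsto T\otimes1$ is still injective, because $B\Omega\subset H_j$. The infinite sums in (3) and in $\Phi$, and the diagonals in the band estimate, are orthogonal direct sums of uniformly bounded adjointable operators. So (a) and (b) hold with the same constants.

In [RX, §5] the norm is written with module Haagerup tensor products. As in §3.1, $L$ is the column module $H$ and $K$ is its conjugate. We use two standard facts [BLM, §8.2]: the module Haagerup tensor product of Hilbert modules is their interior tensor product, and $G\otimes_{hC}\overline{G'}=\mathbb K_C(G',G)$ for Hilbert $C$-modules $G,G'$. They give

$$
L^k\otimes_{hB}C\otimes_{hB}K^l=\mathbb K_C\bigl(H^{\otimes l}\otimes_BC,\ H^{\otimes k}\otimes_BC\bigr)
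$$

for $C=B$ and for $C=\prod_jA_j$. Tensoring with the faithful representation of $\prod_jA_j$ on $\bigoplus_jH_j$ preserves matrix norms. So the norm of [RX] is again $\|\iota(x)\|$.

### 3.4 The constant in (a) is optimal

We finish by checking that the band estimate gives the best universal constant for every $d$.

Take $N\ge2$ copies of $\mathbb C^2$, each with a projection $f_i$ of expectation $\varepsilon=1/N$. Put $a_i=f_i-\varepsilon$, and let $x_m$ be the sum of all words $a_{i_1}\cdots a_{i_m}$. We have $\|a_i\|\le1$ and $\|a_i\Omega\|^2\le1/N$. Each block of $R(x_d)$ or $R_j(x_d)$ therefore has the form $T$ or $T\otimes a_j$, where $T$ has Hilbert–Schmidt norm at most $1$. Thus $\|\iota(x_d)\|\le1$.

From $a_i^2=(1-2\varepsilon)a_i+\varepsilon(1-\varepsilon)$ we get, for $m\ge1$,

$$
x_1x_m=x_{m+1}+(1-2\varepsilon)x_m+c_mx_{m-1},
$$

where $c_1=1-\varepsilon$ and $c_m=(1-\varepsilon)^2$ for $m\ge2$. So $x_d=F_{d,\varepsilon}(x_1)$ for a polynomial $F_{d,\varepsilon}$ depending continuously on $\varepsilon$.

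On the normalized vectors $x_m\Omega$, the operator $x_1$ is a Jacobi matrix. Its diagonal entries are eventually $1-2\varepsilon$, and its off-diagonal entries are eventually $1-\varepsilon$. Hence its spectrum contains $3-4\varepsilon$, and

$$
\|x_d\|\ge|F_{d,\varepsilon}(3-4\varepsilon)|\longrightarrow|F_{d,0}(3)|\qquad(N\to\infty).
$$

The numbers $r_m=F_{m,0}(3)$ satisfy $r_0=1$, $r_1=3$ and $r_{m+1}=2r_m-r_{m-1}$. So the limit is $2d+1$.
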